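\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[most]{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtcolorbox{thmbox}{colback=white,colframe=black}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Eigenvalue Bounds on Multislices via Disjoint Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amireddy, Behera, Srinivasan and Sudan (RANDOM 2025) proved that a permutation-invariant random walk on a balanced multislice has a small second singular value if its steps are almost $k$-wise independent and its Frobenius norm is polynomially bounded. We give a self-contained proof of their theorem that takes about a page and uses no representation theory. We choose a singular vector that changes sign under as many disjoint transpositions as possible. If there are many of these, its singular value has high multiplicity. If there are few, the vector is a small junta. In both cases the singular value is small.

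A separate argument with the same vector shows that the Frobenius norm hypothesis can be dropped and that almost pairwise independence is enough. As an application, we improve the error term in the polynomial distance lemma over multislices to $O(1/n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Take a word in $\{0,1,2\}^n$ that uses each letter $n/3$ times. Split the positions of each letter at random into three equal parts, and overwrite the parts with $0$, $1$ and $2$. The new word again uses each letter equally often, so we have described one step of a random walk on such words. Any few letters of the new word look uniform and independent. This suggests that the second eigenvalue of the walk is tiny.

Amireddy, Behera, Srinivasan and Sudan~\cite{ABSS25a} confirmed this as a special case of a general theorem, and applied the theorem to error-correcting codes. Their proof goes through the irreducible representations of the symmetric group. Once the alphabet has three letters, these representations occur with multiplicities, and much of the proof is spent on handling them.

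In this work we prove the same theorem from two elementary facts: disjoint transpositions commute, and among any $s+1$ letters from an alphabet of size $s$, two are equal.

\subsection{Walks on Multislices and Our Results}

Let $\cS$ be an alphabet of size $s\ge2$ and let $n=sm$. The \emph{balanced multislice} $\Omega\subseteq\cS^n$ consists of the words in which each letter occurs $m$ times. A permutation $\pi$ of $[n]$ acts on $\Omega$ by $(\pi x)_i=x_{\pi^{-1}(i)}$. A stochastic matrix $M\in\R^{\Omega\times\Omega}$ \emph{respects symmetries} if $M(\pi x,\pi y)=M(x,y)$ for all $\pi,x,y$. We write $M(x)$ for row $x$, viewed as a distribution, $\sigma_2(M)$ for the second largest singular value, and $\|M\|_F$ for the Frobenius norm.

For $x,y\in\Omega$, let $\Delta(x,y)$ be the table whose $(\alpha,\beta)$ entry counts the coordinates $i$ with $x_i=\alpha$ and $y_i=\beta$. The table is \emph{$C$-balanced} if all its entries are within $C\sqrt{m\log m}$ of $m/s$. The following is \cite[Theorem 1.1]{ABSS25a}, which is stated there for an unspecified $\tau>0$.

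\begin{thmbox}
\begin{theorem}[\textbf{Nearly balanced walks}]\label{thm:balanced}
Fix $s\ge2$, $C<\infty$ and $\tau<1/2$, and let $n$ be a large enough multiple of $s$. Let $W$ be a stochastic matrix on $\Omega$ that respects symmetries, such that $\Delta(x,y)$ is $C$-balanced whenever $W(x,y)>0$. Then $\sigma_2(W)\le n^{-\tau}$.
\end{theorem}
\end{thmbox}

The main theorem of~\cite{ABSS25a} is more general, and needs one more definition.

\begin{definition}[\textbf{Almost independence}]
A stochastic matrix $M$ on $\Omega$ is \emph{$\varepsilon$-almost $k$-wise independent} if the following holds for every $x\in\Omega$ and every $T\subseteq[n]$ with $|T|\le k$. For $y\sim M(x)$, the restriction $y_T$ is within total variation distance $\varepsilon$ of the uniform distribution on $\cS^T$.
\end{definition}

\begin{thmbox}
\begin{theorem}[\textbf{Main theorem}]\label{thm:main}
Let $s\ge2$ and $\kappa,c_1,\varepsilon>0$. Put $\ell=\lceil2\kappa\rceil+2$, and let $n\ge4s\ell$ be a multiple of $s$. Let $M$ be a stochastic matrix on $\Omega$ such that
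\begin{enumerate}
\item $M$ respects symmetries,
\item $\|M\|_F\le c_1n^{\kappa}$, and
\item $M$ is $\varepsilon$-almost $k$-wise independent for some $k\ge4\kappa+4$.
\end{enumerate}
Then $\sigma_2(M)\le\max\{c_2/n,\;c_3\varepsilon\}$, where $c_2=c_1(4\ell)^{\ell/2}$ and $c_3=2(2s)^{\ell}$.
\end{theorem}
\end{thmbox}

This contains \cite[Theorem 1.3]{ABSS25a}, where $\kappa\ge s$ and $k=10s\kappa\ge4\kappa+4$. Our principal contribution is a short proof of Theorem~\ref{thm:main}.

\paragraph{Dropping the Frobenius norm.}
As~\cite{ABSS25a} points out, Condition 2 fails for the walks that arise in the applications. A somewhat longer argument shows that the condition is unnecessary.

\begin{thmbox}
\begin{theorem}[\textbf{Pairwise independence suffices}]\label{thm:pairwise}
For every $s\ge2$ there is a constant $c$ such that every $\varepsilon$-almost $2$-wise independent stochastic matrix $M$ on $\Omega$ that respects symmetries has $\sigma_2(M)\le c\,(\varepsilon+1/n)$.
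\end{theorem}
\end{thmbox}

The number $2$ cannot be lowered. Over $\cS=\mathbb{Z}_s$, the walk that adds one uniformly random letter to all coordinates is $1$-wise independent, but it is disconnected for large $n$.

\paragraph{Distance of polynomials.}
Write $d=a(q-1)+b$ with $0\le b<q-1$, and let $\delta(q,d)=(1-b/q)q^{-a}$. Theorem~\ref{thm:pairwise} improves the error term $n^{-\Omega_q(1)}$ in \cite[Theorem 1.4]{ABSS25a}.

\begin{thmbox}
\begin{theorem}[\textbf{Distance lemma}]\label{thm:distance}
Let $\cS=\F_q$. A polynomial of degree at most $d$ that does not vanish on all of $\Omega$ is non-zero on at least a $\delta(q,d)-O_q(1/n)$ fraction of $\Omega$.
\end{theorem}
\end{thmbox}

The order of the error is right in general, as the polynomial $x_1+x_2+1$ over $\F_2$ shows~\cite{ABSS25b}.

\subsection{Techniques and Proof Overview}

\subsubsection{Earlier Proofs}

\paragraph{Two letters.}
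For $s=2$, all matrices that respect symmetries share their eigenspaces, and Filmus~\cite{Fil16} gives an explicit basis for them. For one particular walk on the Boolean slice, \cite{ABSS25b} also gives a short proof by interlacing with a Cayley graph.

\paragraph{Larger alphabets.}
The proof of Theorem~\ref{thm:main} in~\cite{ABSS25a} splits $M$ into blocks using Young's rule. Blocks that belong to large representations are bounded using the Frobenius norm and a dimension estimate from~\cite{EFP11}. For each remaining block, it takes a family of juntas from~\cite{DFLLV21}, indexed by semistandard tableaux. It then orders the tableaux to show that these juntas span a parallelepiped of constant volume, and passes from the juntas to the whole block by Cramer's rule.

Two other works prove related bounds. Braverman, Khot, Lifshitz and Minzer~\cite{BKLM21} show that connected invariant operators contract functions of high degree, using traces and representation theory. Wu and Yang~\cite[Lemma A.1]{WY26} compare the spectra of walks given by fixed positive symmetric tables with those of product walks, up to an error $o(1)$. They treat juntas directly and the rest of the spectrum by the branching rule and the hook-length formula.

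\subsubsection{One Vector Instead of a Basis}

We work in the eigenspace $V$ of $M^\top M$ that belongs to $\sigma_2(M)^2$. Every vector of $V$ is shrunk by exactly the factor $\sigma_2(M)$. So we need only one convenient vector in $V$, and multiplicities never come up.

We choose a non-zero $f\in V$ that is negated by as many disjoint transpositions as possible, say $t$ of them. Any further disjoint transposition $\rho$ must fix $f$, since otherwise $f-\rho f$ would be a better choice. Hence $f$ depends on only $2t$ coordinates. If $t$ is small, almost independence shows that $Mf$ is small. If $t$ is large, moving the pairs around gives many linearly independent vectors in $V$, and the Frobenius norm bounds $\sigma_2(M)$.

\paragraph{Sources of the ideas.}
The division into a high-multiplicity case and a junta case is from~\cite{ABSS25a}, and so is the use of almost independence on juntas. Playing multiplicity against a trace is the method of Sarnak and Xue~\cite{SX91} and Gowers~\cite{Gow08}. Functions negated by disjoint transpositions, such as $\prod_i(x_{a_i}-x_{b_i})$, are standard on the Boolean slice~\cite{Fil16}, and the juntas of~\cite{DFLLV21} are also built by antisymmetrizing. Bounding a dimension through the translates of a common eigenvector of an abelian subgroup is classical. Finally, representation theory already tells us that small invariant subspaces contain small juntas. What we add is a direct way to find such a junta inside $V$.

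\subsection{Organization}

Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:balanced}, and relies on none of the results cited above. Sections~\ref{sec:pairwise} and~\ref{sec:distance} prove Theorems~\ref{thm:pairwise} and~\ref{thm:distance}, and are not needed for the main theorem.

\section{Preliminaries}\label{sec:prelim}

For $f:\Omega\to\R$, let $\|f\|_2^2=\E_{x\sim\Omega}f(x)^2$ and $\|f\|_\infty=\max_x|f(x)|$. We have $(Mf)(x)=\E_{y\sim M(x)}f(y)$. Permutations act on functions by $(\pi f)(x)=f(\pi^{-1}x)$. A space of functions is \emph{invariant} if it is closed under this action.

\subsection*{The Second Singular Space}

Let $M$ be stochastic and respect symmetries, and write $\sigma=\sigma_2(M)$. Both $M$ and $M^\top$ commute with every permutation. Permutations act transitively on $\Omega$, so all column sums of $M$ are equal, and $M^\top$ is stochastic too. Thus $\sigma^2$ is the largest eigenvalue of $M^\top M$ on the orthogonal complement of the constant function $\one$. The space
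\[
V_M=\{f\perp\one:\ M^\top Mf=\sigma^2f\}
\]
is therefore non-zero and invariant, and
\begin{equation}\label{eq:V}
\|Mf\|_2=\sigma\|f\|_2\quad\text{for } f\in V_M,
\qquad\qquad
\sigma^2\dim V_M\le\operatorname{tr}(M^\top M)=\|M\|_F^2 .
\end{equation}

\subsection*{Odd Juntas}

\begin{definition}[\textbf{Odd junta}]
A function $f$ is \emph{odd} on a pair of coordinates $\{a,b\}$ if the transposition $(a\;b)$ sends $f$ to $-f$. It is an \emph{odd junta of order $t\ge1$} if it is odd on each of $t$ disjoint pairs $\{a_i,b_i\}$, and is fixed by all permutations of the coordinates outside their union $T$.
\end{definition}

\begin{observation}\label{obs}
\leavevmode
\begin{enumerate}
\item[(a)] If $f$ is odd on $\{a,b\}$ and $x_a=x_b$, then $f(x)=0$.
\item[(b)] An odd junta $f$ of order $t\le m/2$ can be written as $f(x)=g(x_T)$, where $g:\cS^T\to\R$ is odd on the same pairs and $\max|g|=\|f\|_\infty$.
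\end{enumerate}
\end{observation}

For (a), the transposition fixes $x$, so $f(x)=-f(x)$. For (b), two words of $\Omega$ that agree on $T$ differ by a permutation of the other coordinates, and every element of $\cS^T$ extends to a word of $\Omega$ because $|T|\le m$.

\section{Singular Value Bounds from Odd Juntas}\label{sec:main}

\paragraph{Organization of this section.}
We state three lemmas and deduce Theorem~\ref{thm:main} in Section~\ref{sec:deduce}. We prove the lemmas in Section~\ref{sec:lemmas}, and turn to nearly balanced walks in Section~\ref{sec:balanced}.

\subsection{Proof of the Main Theorem (Theorem~\ref{thm:main})}\label{sec:deduce}

\begin{lemma}[\textbf{Odd juntas exist}]\label{lem:exist}
Every non-zero invariant space $V$ orthogonal to $\one$ contains a non-zero odd junta.
\end{lemma}

\begin{lemma}[\textbf{Many pairs force large dimension}]\label{lem:dim}
Let $n\ge2s$ and $\ell\ge1$. If an invariant space $V$ contains a non-zero function that is odd on $\ell$ disjoint pairs, then $\dim V\ge(n/4\ell)^{\ell}$.
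\end{lemma}

\begin{lemma}[\textbf{Few pairs force shrinkage}]\label{lem:shrink}
Let $f$ be an odd junta of order $t\le m/4$, and let $M$ be $\varepsilon$-almost $2t$-wise independent. Then $\|Mf\|_\infty\le2\varepsilon\|f\|_\infty$ and $\|f\|_\infty\le(2s)^t\|f\|_2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exist}, $V_M$ contains a non-zero odd junta $f$, of order $t$ say.

If $t\ge\ell$, then Lemma~\ref{lem:dim}, \eqref{eq:V} and $\ell\ge2\kappa+2$ give
\[
\sigma^2\le c_1^2n^{2\kappa}(4\ell/n)^{\ell}\le(c_2/n)^2 .
\]

If $t<\ell$, then $2t\le4\kappa+4\le k$ and $t\le m/4$. Lemma~\ref{lem:shrink} and \eqref{eq:V} give
\[
\sigma\|f\|_2=\|Mf\|_2\le\|Mf\|_\infty\le2\varepsilon(2s)^t\|f\|_2\le c_3\varepsilon\|f\|_2 .\qedhere
\]
\end{proof}

\subsection{Proofs of the Three Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Choose a non-zero $f\in V$ and $t\ge0$ disjoint pairs on which $f$ is odd, with $t$ as large as possible. Let $\rho$ be a transposition of two coordinates outside these pairs. The function $f-\rho f$ lies in $V$ and is negated by $\rho$. It is also odd on the $t$ pairs, because $\rho$ commutes with their transpositions. By maximality, $f-\rho f=0$. So $f$ is fixed by all permutations of the unpaired coordinates. Finally, $t\ge1$ because $f$ is not constant.
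\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
Let $f$ be the given function, and fix $x$ with $f(x)\ne0$. Start from the $\ell$ given pairs. While more than $s$ coordinates are unpaired, pair up two of them that carry the same letter of $x$. We end with $r\ge(n-s)/2\ge n/4$ disjoint pairs, numbered so that $f$ is odd on the first $\ell$ and $x$ is constant on each of the others.

For each $\ell$-element set $I\subseteq[r]$, choose a permutation $\pi_I$ of the coordinates that permutes the $r$ pairs and sends the first $\ell$ to those numbered by $I$. Then $\pi_If\in V$ is odd on the pairs in $I$, and $\pi_Jx$ is constant on each pair outside $J$. If $I\ne J$, some pair lies in $I\setminus J$, so Observation~\ref{obs}(a) gives $(\pi_If)(\pi_Jx)=0$. On the other hand, $(\pi_If)(\pi_Ix)=f(x)\ne0$. Hence the functions $\pi_If$ are linearly independent, and $\dim V\ge\binom r\ell\ge(r/\ell)^\ell\ge(n/4\ell)^\ell$.
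\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Write $f(x)=g(x_T)$ as in Observation~\ref{obs}(b). Since $g$ is odd on a pair, its mean over $\cS^T$ is zero. For $y\sim M(x)$, the distribution of $y_T$ is $\varepsilon$-close to uniform, so $|(Mf)(x)|\le2\varepsilon\|f\|_\infty$.

Next, fix $z\in\cS^T$ with $|g(z)|=\|f\|_\infty$, and reveal the coordinates in $T$ of a uniform $x\in\Omega$ one at a time. Whatever has been revealed so far, the next one agrees with $z$ with probability at least $(m-2t)/n\ge1/(2s)$. Hence $\|f\|_2^2\ge(2s)^{-2t}\|f\|_\infty^2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Nearly Balanced Walks (Theorem~\ref{thm:balanced})}\label{sec:balanced}

In~\cite{ABSS25a}, Theorem~\ref{thm:balanced} is deduced from Theorem~\ref{thm:main} by estimating a Frobenius norm. We avoid that estimate by working with the maximum norm.

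\begin{lemma}[\textbf{It suffices to test odd juntas}]\label{lem:test}
Let $M$ be stochastic and respect symmetries. If $\|Af\|_\infty\le\eta\|f\|_\infty$ for every odd junta $f$ and both $A\in\{M,M^\top\}$, then $\sigma_2(M)\le\eta$.
\end{lemma}

\begin{proof}
Take a non-zero odd junta $f\in V_M$. Since $M$ commutes with permutations, $Mf$ is an odd junta as well. Hence $\sigma^2\|f\|_\infty=\|M^\top Mf\|_\infty\le\eta^2\|f\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Let $\ell=\lceil s\ln n\rceil$ and $k=2\ell$, and take $n$ so large that $\ell\le m/4$. The matrix $W^\top$ also satisfies the hypotheses, so by Lemma~\ref{lem:test} it is enough to bound the action of $W$ on odd juntas.

We first check almost independence. Fix $x$, draw $y\sim W(x)$, and condition on the table $\Delta=\Delta(x,y)$. The permutations that fix $x$ act transitively on the words with this table, so $y$ is uniform among those words. Reveal up to $k$ coordinates of $y$ one at a time. At a coordinate where $x$ has the letter $\alpha$, we see the letter $\beta$ with probability $(\Delta_{\alpha\beta}-j')/(m-j)$ for some $0\le j'\le j<k$. This is within $2(C\sqrt{m\log m}+k)/m$ of $1/s$. Summing the total variation errors of the steps, we find that $W$ is $\varepsilon$-almost $k$-wise independent with
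\[
\varepsilon=\frac{sk\,(C\sqrt{m\log m}+k)}{m}=O_{s,C}\!\left(\frac{\log^{3/2}n}{\sqrt n}\right).
\]

Now let $f$ be an odd junta of order $t$. If $t\le\ell$, then $\|Wf\|_\infty\le2\varepsilon\|f\|_\infty$ by Lemma~\ref{lem:shrink}. If $t>\ell$, then $f(y)=0$ unless $y_{a_i}\ne y_{b_i}$ for all $i\le\ell$. For $y\sim W(x)$, this event has probability at most $(1-1/s)^\ell+\varepsilon\le1/n+\varepsilon$, so $\|Wf\|_\infty\le(1/n+\varepsilon)\|f\|_\infty$. Lemma~\ref{lem:test} gives $\sigma_2(W)\le2\varepsilon+1/n$, which is at most $n^{-\tau}$ for large $n$.
\end{proof}

\section{Removing the Frobenius Norm Condition}\label{sec:pairwise}

In this section we prove Theorem~\ref{thm:pairwise}. We may assume that $m\ge4$ and $\varepsilon\le1$, since otherwise it holds with $c=4s$. We use the following lemma, which we prove afterwards.

\begin{lemma}[\textbf{All odd juntas shrink}]\label{lem:all}
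Let $M$ be a stochastic matrix that respects symmetries and is $\varepsilon$-almost $2$-wise independent. Then $\|Mf\|_\infty\le O_s(\varepsilon+1/n)\,\|f\|_\infty$ for every odd junta $f$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pairwise}]
By Lemmas~\ref{lem:test} and~\ref{lem:all}, it is enough to show that $M^\top$ is $O_s(\varepsilon+1/n)$-almost $2$-wise independent. Draw $x$ uniformly and $y\sim M(x)$. Then $y$ is uniform, and the distribution of $x$ given $y$ is $M^\top(y)$. Let $|T|=2$ and $z\in\cS^T$. The probability $\Pr[x_T=z\mid y]$ is unchanged by permuting the coordinates of $y$ outside $T$, so it depends only on $w=y_T$. By Bayes' rule it equals
\[
\Pr[y_T=w\mid x_T=z]\cdot\frac{\Pr[x_T=z]}{\Pr[y_T=w]}=(s^{-2}\pm\varepsilon)\,(1\pm O(1/m)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:all}]
Let $f$ have order $t$, and scale it so that $\|f\|_\infty=1$. Fix $x$ and draw $y\sim M(x)$. We must bound $|\E f(y)|$. Note that a permutation that fixes $x$ preserves the distribution of $y$.

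For a non-empty $B\subseteq[n]$, let $p_B\in\R^{\cS}$ list the frequencies of the letters in $y_B$, and let $u=(1/s,\dots,1/s)$. Write $|\cdot|_1$ and $|\cdot|_2$ for the usual norms on $\R^\cS$. With $i,j$ drawn uniformly and independently from $B$,
\begin{equation}\label{eq:freq}
\E\,|p_B-u|_2^2=\Pr[y_i=y_j]-\frac1s\le\varepsilon+\frac1{|B|}.
\end{equation}

\paragraph{Case 1: $t=1$.} Lemma~\ref{lem:shrink} gives the bound $2\varepsilon$.

\paragraph{Case 2: $2\le t\le m/4$.}
Name the first two pairs $\{1,2\}$ and $\{3,4\}$, let $R=T\setminus[4]$, and write $f(y)=g(y_1,y_2,y_3,y_4,y_R)$. Every letter occurs in $x$ at least $m/2$ times outside $T$. So there are disjoint sets $B_1,\dots,B_4$ such that $B_j$ consists of $j$ and $\lfloor m/8\rfloor$ coordinates outside $T$, and $x$ is constant on $B_j$. Put $p_j=p_{B_j}$.

For any $i_1\in B_1,\dots,i_4\in B_4$, exchanging each $j$ with $i_j$ fixes $x$. Hence $\E f(y)=\E g(y_{i_1},\dots,y_{i_4},y_R)$. Averaging over $i_1,\dots,i_4$ gives
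\[
\E f(y)=\E\,G(p_1,p_2,p_3,p_4),\qquad\text{where}\quad
G(v_1,\dots,v_4)=\sum_{z\in\cS^4}g(z,y_R)\prod_{j=1}^4v_j(z_j).
\]
The form $G$ is multilinear, and it is antisymmetric in its first two arguments and in its last two. Therefore
\[
|G(p_1,p_2,p_3,p_4)|=|G(p_1-p_2,\;p_2,\;p_3-p_4,\;p_4)|\le|p_1-p_2|_1\,|p_3-p_4|_1 .
\]
By \eqref{eq:freq} and $|v|_1^2\le s|v|_2^2$, each of the last two factors has second moment at most $4s(\varepsilon+8/m)$. Cauchy--Schwarz gives $|\E f(y)|\le4s(\varepsilon+8/m)$.

\paragraph{Case 3: $t>m/4$.}
Choose $r\ge t/s$ of the pairs so that the letter $x_{b_i}$ is the same for all of them. Let $A$ and $B$ be the sets of their coordinates $a_i$ and $b_i$, respectively, and fix any letter $\alpha$. By \eqref{eq:freq} and Markov's inequality, both $p_A(\alpha)$ and $p_B(\alpha)$ are at least $1/(2s)$, except with probability $8s^2(\varepsilon+1/r)$.

Now shuffle the letters of $y$ in $B$ uniformly at random. This preserves the distribution of $y$, since $x$ is constant on $B$. Suppose that both frequencies are at least $1/(2s)$. The positions of $\alpha$ in $B$ then form a uniformly random subset of a given size, at least $r/(2s)$. By Observation~\ref{obs}(a), $f(y)=0$ unless this subset avoids the partners of the positions of $\alpha$ in $A$. These partners make up at least a $1/(2s)$ fraction of $B$. Thus
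\[
|\E f(y)|\le\Pr[f(y)\ne0]\le8s^2\Big(\varepsilon+\frac1r\Big)+\Big(1-\frac1{2s}\Big)^{r/(2s)}=O_s(\varepsilon+1/n).\qedhere
\]
\end{proof}

\section{A Sharper Distance Lemma Over Multislices}\label{sec:distance}

The walk and the reduction in this section are those of \cite[Section 4]{ABSS25a}. Only the bound on $\sigma_2$ is new. We use the standard distance lemma over grids (see~\cite{GRS}): a polynomial of degree at most $d$ that does not vanish on all of $\F_q^m$ is non-zero on at least a $\delta(q,d)$ fraction of $\F_q^m$.

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Define a walk $M$ as follows. Given $x$, choose $h:[n]\to[m]$ uniformly among the maps that send the positions of each letter of $x$ bijectively to $[m]$. Choose $z\in\F_q^m$ uniformly, and set $y_i=x_i+z_{h(i)}$. Each fibre of $h$ carries every letter of $y$ once, so $y\in\Omega$. The walk respects symmetries. For $i\ne j$, the pair $(y_i,y_j)$ is uniform unless $h(i)=h(j)$, which has probability at most $1/m$. So $\sigma_2(M)=O_q(1/n)$ by Theorem~\ref{thm:pairwise}.

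Let $P$ be the polynomial, let $U\subseteq\Omega$ be the set where it is non-zero, and let $\gamma=|U|/|\Omega|>0$. For fixed $x\in U$ and $h$, the value $P(y)$ is a polynomial in $z$ of degree at most $d$ that is non-zero at $z=0$. Hence $y\in U$ with probability at least $\delta(q,d)$. Splitting the indicator $\one_U$ into $\gamma\one$ and a part orthogonal to $\one$, we get
\[
\gamma\,\delta(q,d)\le\E_{x\sim\Omega}\big[\one_U(x)\,(M\one_U)(x)\big]\le\gamma^2+\sigma_2(M)\,\gamma .
\]
Dividing by $\gamma$ proves the theorem.
\end{proof}

\end{document}
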